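# Asymmetric Thermal Relaxation in Nonlinear Driven Systems: Heating Wins at Low Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langevin systems with linear drift heat up faster than they cool down after thermodynamically equidistant quenches. Whether this survives a general nonlinear force has remained open, even close to a stable fixed point. We prove that it does for contracting nonlinear drifts in any dimension, with or without detailed balance or inertia. Under an explicit, generic condition on the Taylor coefficients of the drift, there is a temperature below which heating leads at all times and for every equidistant pair of quenches. Linearization alone cannot give this result, because anharmonicity generically halves the final decay rate of the excess free energy. A solvable example shows that neither the generic condition nor the temperature bound can be dropped.

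---

After a small change of the bath temperature, a system relaxes in a way that does not depend on the sign of the change [1]. Larger quenches leave this regime and give rise to anomalies such as the Mpemba effect [2,3].

One such anomaly is the asymmetry between heating and cooling. Lapolla and Godec showed that reversible diffusions in quadratic potentials warm up faster than they cool down from equal excess free energies [4]. The effect has been observed experimentally [5], studied in few-level systems [6], and interpreted geometrically [7]. Dieball, Wellecke, and Godec proved it for every stable linear overdamped drift, including those that break detailed balance [8]. Dieball and Godec recently extended this to linear dynamics with inertia [9].

These theorems rely on Gaussian densities, and Ref. [8] names nonlinear drift as an open problem. Reference [4] asserts the asymmetry near any stable minimum, but its proof treats only the linearized dynamics. Meibohm *et al.* [10] combined asymptotics and numerics for one-dimensional anharmonic wells and found regions of both faster heating and faster cooling. A continuity argument does not settle the matter near a fixed point. The gap between the two relaxation curves closes at short times, at long times, and for small quenches, so a small error can change its sign.

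Here we prove the asymmetry for the full nonlinear dynamics. We first identify a slow anharmonic mode that dominates late relaxation. We then show that, if this mode is excited, heating leads at all times whenever the three temperatures lie below a threshold that depends only on the system. The ratio of the temperatures is unrestricted. Finally, we show that cooling can overtake heating at arbitrarily low temperature if the mode is not excited at leading order.

***Setup and motivating example.—*** With $k_{\rm B}=1$, consider in $\mathbb R^d$

$$dx_t=b(x_t)\,dt+\sqrt{2T}\,\sigma\,dW_t,\qquad b(x)=-Ax+\sigma N(x).\tag{1}$$

Here $\sigma$ is a constant matrix, $D=\sigma\sigma^T$, and $N$ is smooth with $N(0)=0$ and $\nabla N(0)=0$. We make two assumptions.

**(A1)** The drift contracts some norm $|x|_G^2=x^TGx$ with $G>0$. That is, $(x-x')^TG[b(x)-b(x')]\le-\kappa|x-x'|_G^2$ for some $\kappa>0$.

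**(A2)** Either (a) $\sigma$ is invertible and each derivative of $N$ grows at most polynomially, or (b) the pair $(A,\sigma)$ is controllable and each derivative of $N$ of order at least one is bounded.

Case (a) includes overdamped motion in uniformly convex polynomial potentials, with or without a rotational force. Case (b) allows inertia. For any stable $A$, assumption (A1) holds if the Lipschitz constant of $N$ is small enough.

The system starts in its steady state at $T_i$, where $i=c,h$, and relaxes at $T_w$, with $0<T_c<T_w<T_h$. Let $\mathcal D^i_t$ be the relative entropy of its state at time $t$ with respect to the steady state at $T_w$. The temperatures are *thermodynamically equidistant* (TED) if $\mathcal D_0^c=\mathcal D_0^h$. All these quantities refer to the nonlinear system.

Write $\tau=T_i/T_w=1+\delta$. Let $\Sigma>0$ solve $A\Sigma+\Sigma A^T=2D$, and put $S_t=e^{-At}\Sigma e^{-A^Tt}$. For $N=0$ one has [8,9]

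$$\mathcal D_t^{\rm lin}=\tfrac12\sum_j\Phi(\delta\,\xi_j(t)),\qquad \Phi(u)=u-\ln(1+u),\tag{2}$$

where $\xi_j(t)\in(0,1]$ are the eigenvalues of $S_t\Sigma^{-1}$.

To see what Eq. (2) misses, take $d=1$, $\sigma=1$, and $b=-x-\alpha x^2+\dots$. To leading order in $T_w$, the quench displaces the mean by a slow term $-2\alpha\delta T_we^{-t}$. This suggests a contribution $2\alpha^2\delta^2T_we^{-2t}$ to $\mathcal D_t$, which eventually exceeds the harmonic term $\delta^2e^{-4t}/4$, however small $T_w$ is. Late relaxation is thus governed by thermal expansion.

***Systematics of breaking linearity.—*** Let $r>0$ be the smallest real part of an eigenvalue of $A$. Let $\Pi$ be the spectral projection onto all eigenvalues with real part $r$. Define $Q[S]=\frac12\sum_{jl}\partial_j\partial_lb(0)S_{jl}$. We describe the slowest mode by a space $\mathcal E$, a linear map $\mathcal A$ on it, and an amplitude $m\in\mathcal E$. There are two cases.

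- **$k=1$ (mean displacement).** Here $\mathcal E=\Pi\mathbb R^d$, $\mathcal A=A|_{\mathcal E}$, and
$$m=2\mathcal A^{-1}\int_0^\infty e^{As}\,\Pi\,Q[e^{-As}De^{-A^Ts}]\,ds.\tag{3}$$
- **$k=2$ (variance), for odd drift $b(-x)=-b(x)$.** Here $\mathcal E$ consists of the symmetric matrices with $S=\Pi S\Pi^T$, $\mathcal AS=AS+SA^T$, and $m=\Pi\Sigma\Pi^T$.

We call the drift *nondegenerate* if, in one of these cases, $m,\mathcal Am,\mathcal A^2m,\dots$ span $\mathcal E$. Complex eigenvalues and Jordan blocks are allowed.

This condition is easy to check. For $k=1$ it says that $\ell^Tm\neq0$ for every left eigenvector $\ell$ of $A$ whose eigenvalue $\lambda$ has real part $r$. By Eq. (3),

$$\ell^Tm=2\lambda^{-1}\ell^TQ[Z],\qquad AZ+ZA^T-\lambda Z=D.$$

We have $Z\ne0$, and $\ell^T\sigma\neq0$ by controllability. So if $A$ has simple spectrum, the condition fails only on finitely many proper subspaces of the second derivatives of $N$. For overdamped motion in a one-dimensional potential $u$, it reads $u'''(0)\ne0$. For $k=2$ it holds automatically if the slowest eigenvalue is real and simple. For a simple complex pair it reads $\ell^TD\ell\neq0$.

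**Theorem 1.** *Assume (A1) and (A2).*

*(i) For every $t_*<\infty$ there is $T_*>0$ such that $\mathcal D^c_t<\mathcal D^h_t$ for $0<t\le t_*$ and all TED temperatures with $T_h\le T_*$.*

*(ii) If the drift is nondegenerate, there is $T_*>0$ such that*
$$\mathcal D_t^c<\mathcal D_t^h\quad\text{for all }t>0\text{ and all TED temperatures with }T_h\le T_*.$$

*(iii) Let the drift be nondegenerate, fix $T_h/T_w$, and let $T_w\to0$. Then $\mathcal D^h_t/\mathcal D^c_t$ converges to the ratio of the linearized system, uniformly on $0\le t<\infty$. For $k=1$, however, $-\lim_{t\to\infty}t^{-1}\ln\mathcal D_t^i$ tends to $2r$, whereas Eq. (2) gives $4r$.*

For linear drift only temperature ratios matter, so part (i) contains the asymmetry theorems of Refs. [8,9] for Eq. (1) with $N=0$. The hypotheses of part (ii) cannot be removed.

**Theorem 2.** *Let $\sigma=\mathbb 1$, $f(x)=4(1-\cos x)^2$, and*
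$$b(x)=\big(-x_1+112f(x_2)-275f(x_3),\,-2x_2,\,-3x_3\big).$$
*This drift satisfies (A1) and (A2). For TED quenches with $T_h=2T_w$,*
$$\lim_{t\to\infty}\mathcal D_t^h/\mathcal D_t^c=O(T_w^2)\qquad(T_w\to0).$$
*Thus cooling overtakes heating at arbitrarily low temperature. There are also nondegenerate drifts for which it does so at some temperature.*

Theorem 2 is proven in Sec. S4.

***Proof of relaxation asymmetry in nonlinear systems.—*** Set $\eta=\sqrt{T_w}$, $y=x/\eta$, and $b_\eta(y)=b(\eta y)/\eta=-Ay+\sigma N_\eta(y)$. This drift is smooth in $(\eta,y)$, satisfies (A1), and is linear at $\eta=0$. Let $P_t$ be the semigroup of $L=\nabla\cdot D\nabla+b_\eta\cdot\nabla$. Let $\pi_\tau$ be the steady state of $L+\delta\,\nabla\cdot D\nabla$, and put $\pi=\pi_1$ and $\nu_t=\pi_\tau P_t$. We write $\nu(f)=\int f\,d\nu$ and $\langle y\rangle^2=1+|y|^2$.

Fix $0<\beta\le r/10$ such that no eigenvalue of $A$ has real part in $(r,r+4\beta]$, and let $r'=r-\beta$. Given $M\ge1$, we use the weight $V=e^{a|y|_G^2}$ with $a=a(M)$ small, and the dual norms

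$$\|f\|=\sup|f|/V,\qquad \|\omega\|=\int V\,d|\omega|.$$

For $k=2$ all functions and measures in these spaces are taken to be even. The symbols $\lesssim$, $\asymp$, and $O(\cdot)$ hide constants independent of $\tau$, $t$, and small $\eta$ in the stated ranges.

We need four lemmas, which are proven in Secs. S1–S3. They do not use nondegeneracy.

**Lemma 1 (moments).** *For $\tau\le M$, $\nu_t(V^2)\lesssim1$. For each large even $n$ there is $U\asymp\langle y\rangle^2\langle\eta y\rangle^{n-2}$ such that, for $\eta^2\tau\le1$ and $j>0$,*
$$\nu_t(U^j)\lesssim1+\tau^je^{-2jr't},\qquad |\nu_t(y)|\lesssim\eta(1+\tau),$$
$$\nu_t(yy^T)=\Sigma+\delta S_t+O\big(\eta(1+\tau)^{3/2}\big).$$

We fix $n$ large compared with the growth exponents of the first three derivatives of $b$.

**Lemma 2 (regularity).** *Let $(\tau,t)$ range over a compact subset of $(0,\infty)\times[0,\infty)$. The density $\nu_t$ is positive, smooth, and uniformly bounded. For each derivative $\partial$ of any order in $(\eta,\tau,t,y)$, the ratio $\partial\nu_t/\nu_t$ is bounded in every $L^p(\nu_t)$, $p<\infty$. For $\partial_\eta\nu_1$ this holds uniformly in $\tau\in(0,1]$. Moreover,*
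$$|\ln\pi|+|\nabla\ln\pi|^2\lesssim U,\qquad \nu_t(|\nabla\ln\nu_t|^2)\lesssim1\quad(1\le\tau\le\eta^{-2}).$$

**Lemma 3 (smoothing).** *There is $t_a$ such that $\|\omega P_{t_a}/\pi\|_{L^3(\pi)}\lesssim\|\omega\|$. Also, $\|\omega\|\lesssim\|\omega/\pi\|_{L^2(\pi)}$.*

The slow mode is approximated by the first step of a Poincaré normal form:

$$\psi=\Pi y+\eta\,[h(y)-m]\quad(k=1),\qquad \psi=\Pi y(\Pi y)^T-m\quad(k=2).$$

Here $h(y)=\int_0^\infty e^{As}\Pi Q[e^{-As}yy^Te^{-A^Ts}]\,ds$ solves $(Ay)\cdot\nabla h-\mathcal Ah=\Pi Q[yy^T]$. Taylor expansion of $b_\eta$ gives

$$L\psi=-\mathcal A\psi+\eta^2w,\qquad \nabla\cdot D\nabla\psi=\eta^{2-k}\mathcal Am,\tag{4}$$

with $|\psi|\lesssim U^{k/2}$ and $|w|\lesssim U^{(k+2)/2}$.

**Lemma 4 (slow mode).** *There are a matrix $\mathcal A_\eta=\mathcal A+O(\eta^2)$, an $\mathcal E$-valued function $\varphi$, and a uniformly bounded projection $\mathcal P$ commuting with $P_t$, whose range is spanned by the components of $\varphi$, such that*
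$$P_t\varphi=e^{-\mathcal A_\eta t}\varphi,\qquad \pi(\varphi)=0,\qquad|\varphi-\psi|\lesssim\eta^2U^{(k+2)/2}.$$
*For signed measures $\omega$ of total mass zero,*
$$\|\omega\mathcal P\|\asymp|\omega(\varphi)|,\qquad\|\omega P_t(1-\mathcal P)\|\lesssim e^{-(kr+2\beta)t}\|\omega\|.$$

We call a quench *moderate* if $\tau_h\le M$ and *deep* otherwise. The value of $M$ is chosen at the end. For $\tau\le1$,

$$\mathcal D_0=\tfrac d2\ln(1/\tau)+O(1).\tag{5}$$

Indeed, $\pi_\tau(\ln\pi)=O(1)$ by Lemma 2. The entropy of $\pi_\tau$ is bounded above through $\pi_\tau(|y|^2)\lesssim\tau$. It is bounded below through $\pi_\tau\lesssim\tau^{-d/2}$, which follows from Lemma 2 by rescaling. Consequently, moderate TED quenches have $\tau_c\ge\tau_0(M)>0$.

*Step 1: moderate quenches, bounded times.* Let $\tau\in[\tau_0,M]$ and $t\le t_*$. Every $(\tau,t)$-derivative of $\mathcal D_t$ is a finite sum of terms $\int(\partial\nu)\ln(\nu/\pi)$ and $\int\nu\prod_l(\partial_l\nu/\nu)$. These are uniformly bounded by Lemmas 1 and 2 and Hölder's inequality. The same bounds give local uniform convergence of the densities and uniform integrability, so $\mathcal D_t\to\mathcal D_t^{\rm lin}$ as $\eta\to0$. By the Arzelà–Ascoli theorem, all derivatives converge uniformly.

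Since $\mathcal D_t$ has a double zero at $\delta=0$, we may write $\mathcal D_t=\delta^2H(\delta,t)$. The surviving fraction of the excess free energy is

$$R(\delta,t)=\frac{\mathcal D_t}{\mathcal D_0}=\frac{H(\delta,t)}{H(\delta,0)}.$$

Both $H$ and $R$ converge with all derivatives. For TED quenches we must show $R(\delta_h,t)>R(\delta_c,t)$.

From $\Phi(u)=u^2\int_0^1s\,ds/(1+su)$ we obtain

$$\chi(u)\equiv\frac{u\Phi'(u)}{\Phi(u)}=\left[\int_0^1\frac{s(1+u)}{1+su}\,ds\right]^{-1},\qquad \chi'(u)<0.$$

Therefore

$$\partial_\delta\ln\frac{\Phi(\delta\xi)}{\Phi(\delta)}=\frac{\chi(\delta\xi)-\chi(\delta)}{\delta}\gtrsim1-\xi.$$

The $\xi_j$ are bounded away from zero, and $\sum_j(1-\xi_j)\ge1-\prod_j\xi_j=1-e^{-2t\,{\rm tr}A}$. Hence $\partial_\delta R^{\rm lin}\gtrsim t$.

Because $R(\delta,0)=1$, we have $t^{-1}\partial_\delta R=\int_0^1(\partial_t\partial_\delta R)(\delta,st)\,ds$, and this converges uniformly. So for small $\eta$, $\partial_\delta R>0$ for all $0<t\le t_*$, as required. The integral formula for $\Phi$ also shows that

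$$\partial_\delta\ln H(\delta,0)\le-c<0.\tag{6}$$

*Step 2: moderate quenches, long times.* Assume nondegeneracy. Define

$$\mu_t=(\nu_t-\pi)/\delta,\qquad\rho(t)=\|e^{-\mathcal A_\eta t}\|,\qquad\rho_0(t)=\|e^{-At}\|,$$
$$\Lambda=\rho_0^2+\eta\rho\quad(k=1),\qquad \Lambda=\rho\quad(k=2),$$

with $\mu_t$ extended continuously to $\delta=0$. Since $\|e^{\mathcal A_\eta s}\|\lesssim e^{(kr+\beta)s}$, we have

$$\rho(t-s)\lesssim e^{(kr+\beta)s}\rho(t),\qquad\rho(t)\gtrsim e^{-(kr+\beta)t}.\tag{7}$$

Lemma 4 thus gives $\|\omega P_t\|\lesssim\rho(t)\|\omega\|$ for measures of mass zero.

We first compute the slow amplitude $z=\mu_0(\varphi)$. Stationarity of $\pi_\tau$ and Eq. (4) give $\mathcal A\pi_\tau(\psi)=\delta\eta^{2-k}\mathcal Am+\eta^2\pi_\tau(w)$. Subtracting the case $\tau=1$ yields

$$z=\eta^{2-k}m+\eta^2\mu_0(\tilde w),\tag{8}$$

where $\tilde w=\mathcal A^{-1}w+\eta^{-2}(\varphi-\psi)$ is independent of $\tau$ and $|\tilde w|\lesssim U^{(k+2)/2}$. By Lemmas 1 and 2 and the Cauchy–Schwarz inequality, $\|\mu_0\|+\|\partial_\tau\mu_0\|\lesssim1$ on $[\tau_0,M]$. Thus $\eta^{k-2}z\to m$ and $|\partial_\tau z|\lesssim\eta^2$.

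If $m'$ is close to $m$, the vectors $\mathcal A_\eta^jm'$ with $j<\dim\mathcal E$ form a uniformly well-conditioned basis. Since $\mathcal A_\eta^j$ commutes with $e^{-\mathcal A_\eta t}$,

$$|e^{-\mathcal A_\eta t}m'|\asymp\rho(t).\tag{9}$$

It follows that $\|\mu_t\mathcal P\|\asymp\eta^{2-k}\rho$ and $\|\partial_\tau\mu_t\mathcal P\|\lesssim\eta^2\rho$.

We claim that for $t\ge1$ and $\tau\in[\tau_0,M]$,

$$\|\mu_t\|\asymp\Lambda(t),\qquad\|\partial_\tau\mu_t\|\lesssim\varepsilon_t\Lambda(t),\qquad\varepsilon_t\equiv\eta+e^{-\beta t}.\tag{10}$$

For $k=2$ this follows directly from Lemma 4 and Eq. (7).

For $k=1$, let $g_t$ denote $\mu_t$ at $\eta=0$. It is the difference quotient of the centered Gaussians with covariances $\Sigma+\delta S_t$ and $\Sigma$. Taylor expansion in the covariance, together with $g_t(yy^T)=S_t$, gives $\|g_t\|\asymp\rho_0^2$ and $\|\partial_\tau g_t\|\lesssim\rho_0^4$. The error $e_t=\mu_t-g_t$ obeys Duhamel's formula,

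$$e_t=e_1P_{t-1}+\int_1^tq_sP_{t-s}\,ds,\qquad q_s=-\nabla\cdot(\sigma N_\eta\,g_s).\tag{11}$$

Both $e_1$ and $q_s$ have mass zero. Lemma 2 gives $\|e_1\|+\|\partial_\tau e_1\|\lesssim\eta$, and the Gaussian form of $g_s$ gives $\|q_s\|+\|\partial_\tau q_s\|\lesssim\eta\rho_0(s)^2$. Since $\rho_0(s)^2\lesssim e^{-(2r-\beta)s}$, Eq. (7) and Lemma 4 imply

$$\|e_t\|\lesssim\eta\rho,\qquad\|\partial_\tau e_t(1-\mathcal P)\|\lesssim\eta e^{-(r+2\beta)t}\lesssim\eta e^{-\beta t}\rho.$$

Hence $\|\mu_t\|\lesssim\Lambda$. The two lower bounds $\|\mu_t\|\gtrsim\eta\rho$ and $\|\mu_t\|\ge c\rho_0^2-C\eta\rho$ combine to give $\|\mu_t\|\gtrsim\Lambda$. Finally,

$$\partial_\tau\mu_t=\partial_\tau\mu_t\mathcal P+\partial_\tau g_t(1-\mathcal P)+\partial_\tau e_t(1-\mathcal P)$$

has norm $\lesssim\eta^2\rho+\rho_0^4+\eta e^{-\beta t}\rho$. This proves Eq. (10).

For $t\ge1+t_a$, Lemma 3 transfers Eq. (10) to the relative density $v^\tau_t=\mu_t/\pi$:

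$$\|v_t^\tau\|_{L^2(\pi)}\asymp\|v_t^\tau\|_{L^3(\pi)}\asymp\Lambda,\qquad\|v_t^\tau-v_t^1\|_{L^2(\pi)}\lesssim|\delta|\varepsilon_t\Lambda.$$

Now use $|(1+u)\ln(1+u)-u-u^2/2|\le|u|^3/2$ for $u\ge-1$, and $\Lambda\lesssim e^{-\beta t}$. The result is

$$\mathcal D_t=\tfrac12\delta^2\,\|v_t^1\|^2_{L^2(\pi)}\,\big[1+O(|\delta|\varepsilon_t)\big].\tag{12}$$

The error is proportional to $|\delta|$, so arbitrarily small quenches are covered. With Eq. (6),

$$\ln R(\delta_h,t)-\ln R(\delta_c,t)\ge(c-C\varepsilon_t)(\delta_h+|\delta_c|).$$

This is positive for $t\ge t_1(M)$ and small $\eta$. Step 1 with $t_*=t_1$ covers all earlier times.

The upper bound $\|\mu_t\|\lesssim\Lambda$ holds for all $\tau\in(0,1]$. Indeed, for $\tau\le1/2$ no $\tau$-derivative is needed to bound $\mu_0$ or $e_1$. Relative entropy is at most the $\chi^2$ divergence, so for every cold start

$$\mathcal D_t^c\lesssim\Lambda(t)^2,\qquad t\ge1+t_a.\tag{13}$$

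*Step 3: deep quenches, bounded times.* In Steps 3 and 4 we use the weight with $a=a(1)$ and the corresponding $\varphi$ and $\Lambda$, so no constant depends on $M$. Write $\tau=\tau_h$.

The entropy inequality gives $\mathcal D_t^h\ge a\,\nu_t(|y|_G^2)-\ln\pi(V)$. The error term in the second moment of Lemma 1 is $O(\tau\sqrt{T_h})$. So for small $T_h$ and large $\tau$,

$$\mathcal D_t^h\ge c(t_*)\,\tau\qquad(t\le t_*).\tag{14}$$

By Eq. (5) and equidistance, $\tau_c\lesssim e^{-c\tau}$.

For $t\le\tau^{-2}$ we compare the dissipation rates $-\dot{\mathcal D}_t=\nu_t(|\sigma^T\nabla\ln(\nu_t/\pi)|^2)$. Lemmas 1 and 2 give $-\dot{\mathcal D}^h_t\lesssim\tau$. For the cold system, $\nu_t(|y|^2)\lesssim\tau_c+t\lesssim\tau^{-2}$. Integration by parts gives the Cramér–Rao bound

$$\nu_t(|\sigma^T\nabla\ln\nu_t|^2)\ge\frac{({\rm tr}D)^2}{\nu_t(|\sigma^Ty|^2)}\gtrsim\tau^2.$$

Since $\nu_t(|\nabla\ln\pi|^2)\lesssim1$ for the cold system, $-\dot{\mathcal D}^c_t\gtrsim\tau^2$. For large $\tau$, heating is therefore strictly ahead on $(0,\tau^{-2}]$.

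For later times, let $p_t$ and $p^0_t$ be the nonlinear and linear transition densities from a common starting point. By Girsanov's theorem, their relative entropy is at most $\frac14\int_0^t\mathbb E|N_\eta|^2ds$. Its average over the cold start is bounded for $t\le1$.

Also, $\sup p_t^0\asymp\det(\Sigma-S_t)^{-1/2}$ is bounded by a power of $1/t$, because the determinant is analytic and positive for $t>0$. Convexity then gives $\mathcal D_t^c\lesssim1+\ln(1/t)$ for $t\le1$. As $\mathcal D^c_t$ is nonincreasing, $\mathcal D_t^c\lesssim\ln\tau$ for all $t\ge\tau^{-2}$. For large $\tau$ this is below Eq. (14).

*Step 4: deep quenches, long times.* Assume nondegeneracy and $\tau\ge2$. Relative entropy dominates $\int(\sqrt{\nu_t}-\sqrt\pi)^2$, so for any $f$

$$\mathcal D_t\ge\frac{|\nu_t(f)-\pi(f)|^2}{2[\nu_t(|f|^2)+\pi(|f|^2)]}.\tag{15}$$

Equation (8) and Lemma 1 give $\eta^{k-2}z=m+O(T_h^{k/2})$, so Eq. (9) applies for small $T_h$. Lemmas 1 and 4 give $\nu_t(|\varphi|^2)\lesssim1+\tau^ke^{-2kr't}$. Choosing $f=\varphi$ yields

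$$\mathcal D_t^h\gtrsim\frac{\tau^2\eta^{4-2k}\rho^2}{1+\tau^ke^{-2kr't}}.\tag{16}$$

We claim that

$$\mathcal D_t^h\gtrsim\min(\tau,e^{4r't})\,\Lambda(t)^2.\tag{17}$$

For $k=2$ this follows from Eq. (16). For $k=1$, Eq. (16) gives $\mathcal D^h_t\gtrsim\tau\eta^2\rho^2$, and it remains to treat the term $\rho_0^2$ in $\Lambda$.

Let $C_t=(\nu_t-\pi)(\psi\psi^T)$. By Eq. (4),

$$L(\psi\psi^T)=-A\psi\psi^T-\psi\psi^TA^T+\eta^2(w\psi^T+\psi w^T)+2\nabla\psi\,D\,\nabla\psi^T.$$

The last term is a constant, plus $\eta$ times a linear function, plus $\eta^2$ times a quadratic one. Lemma 1 therefore gives

$$\dot C_t=-AC_t-C_tA^T+O(\eta^2\tau+\eta^2\tau^2e^{-4r't}),\qquad C_0=\delta\,\Pi\Sigma\Pi^T+O(\eta\tau^{3/2}).$$

Integrate this using $\rho_0(t-s)\lesssim e^{(r+\beta)s}\rho_0(t)$ and $4r'>2(r+\beta)$. We obtain

$$|C_t|\ge\tau\rho_0^2\,(c-C\sqrt{T_h})-C\eta^2\tau.$$

So for a fixed large $K$ and small $T_h$, we have $|C_t|\gtrsim\tau\rho_0^2$ whenever $\rho_0\ge K\eta$. Equation (15) with $f=\psi\psi^T$ then gives $\mathcal D_t^h\gtrsim\min(\tau^2,e^{4r't})\rho_0^4$.

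If instead $\rho_0<K\eta$, we show that $\rho_0^2\lesssim\eta\rho$. For $t\ge t_\eta\equiv\ln(1/\eta)/(r-2\beta)$ this follows from Eq. (7). For $t\le t_\eta$, variation of constants gives

$$\|e^{-\mathcal A_\eta t}-e^{-\mathcal At}\|\lesssim\eta^2(1+t)^{2d+1}e^{-rt}.$$

Hence $\rho\asymp\rho_0$ in this range, and $\rho_0^2<K\eta\rho_0\lesssim\eta\rho$. This proves Eq. (17).

*Choice of constants.* For part (i), Step 3 fixes $M$ and Step 1 handles $\tau_h\le M$.

For part (ii), Eqs. (13) and (17) provide $t_2$ and $M_0$ such that heating leads for $t\ge t_2$ and $\tau_h\ge M_0$. Step 3 with $t_*=t_2$ fixes $M\ge M_0$. Steps 1 and 2 then handle $\tau_h\le M$. Since $\eta^2<T_h\le T_*$, one choice of $T_*$ meets all the smallness conditions.

For part (iii), Step 1 gives convergence of $\tau_c$, and of the ratio on bounded time intervals. For $t\ge t_1$, both ratios equal $(\delta_h/\delta_c)^2[1+O(\eta+e^{-\beta t_1})]$ by Eqs. (12) and (2), and $t_1$ may be taken arbitrarily large. The decay rate follows from $\mathcal D_t\asymp\delta^2\Lambda^2$ and $\mathcal A_\eta\to\mathcal A$. ∎

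***Conclusion.—*** The relaxation asymmetry does not require Gaussian statistics. For nondegenerate contracting drifts at low temperature, heating leads cooling at all times and for all equidistant quenches, with or without driving or inertia. At late times the excess free energy generically resides in thermal expansion, which the linear theory omits. The amplitude of this mode is linear in the quench to leading order, and this preserves the ordering.

We have not estimated $T_*$, which depends on the drift and the dimension. Single wells that violate (A1), and time-dependent nonlinear driving, remain open.

## Supplemental Material

### S1. Moment bounds

Assumption (A1) gives a unique steady state and $y^TGb_\eta\le-\kappa|y|_G^2$. Itô's formula then yields $\pi_\tau(|y|^p)\lesssim\tau^{p/2}$ and $\nu_t(|y|^2)\lesssim\tau+t$. For small $\alpha$,

$$Le^{\alpha|y|_G^2}\le(C-\alpha\kappa|y|_G^2)\,e^{\alpha|y|_G^2},\tag{S1}$$

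and the same holds at every noise level up to $M$. Taking $\alpha=2a$ gives $\nu_t(V^2)\lesssim1$. Taking $\alpha=ae^{\kappa(s-1)}$ for $s\in[0,1]$ gives

$$P_1V\lesssim V^{\exp(-\kappa)}.\tag{S2}$$

Choose $r'<r_1<r_2<r$ and $G_1>0$ with $A^TG_1+G_1A\ge2r_2G_1$. Let $u(x)=x^TG_1x+K_0|x|_G^n$. Near the origin, the quadratic part decays along $b$ at rate at least $2r_1$. Elsewhere its polynomial error is dominated by $b\cdot\nabla|x|_G^n\le-n\kappa|x|_G^n$, provided $n$ and $K_0$ are large. Thus $b\cdot\nabla u\le-2r_1u$ everywhere.

Put $U=1+u(\eta y)/\eta^2$. It satisfies $|\nabla U|\lesssim U/\langle y\rangle$ and $|\nabla^2U|\lesssim U/\langle y\rangle^2$. Outside a ball independent of $\eta$, therefore,

$$LU^j\le-2jr'U^j.\tag{S3}$$

Together with $\pi_\tau(U^j)\lesssim1+\tau^j$, this gives the bound on $\nu_t(U^j)$.

The first and second moments obey the equations of the linear system, up to sources $O(\eta\,\nu_t(U))$ and $O(\eta\,\nu_t(U^{3/2}))$, respectively. The same is true in the steady state. Stability of $A$ completes the proof of Lemma 1. ∎

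### S2. Regularity and smoothing

Realize $\nu_t$ as the law of $Y_t$, where $dY_s=b_\eta ds+\sqrt{2\tau(s)}\,\sigma\,dW_s$ on $(-\infty,t]$. Here $\tau(s)=\tau$ for $s<0$ and $\tau(s)=1$ afterwards.

By (A1), the Jacobian of the flow from $s$ to $t$ has norm $\lesssim e^{-\kappa(t-s)}$. The Malliavin derivatives of $Y_t$ and its derivatives in $\eta$ and $\sqrt\tau$ solve linear equations with this propagator. Their sources are a noise term or are polynomially bounded in $Y$ and lower derivatives. By induction, they are bounded in every $L^p$.

Controllability provides a matrix path $\theta$ with $\dot\theta=-A\theta+\sigma\gamma$, $\theta(t-1)=0$, $\theta(t)=\mathbb 1$, and $\gamma$ bounded. Shifting $Y$ by $\theta v$ is equivalent to shifting the white noise by the adapted process

$$\frac{\gamma v-N_\eta(Y+\theta v)+N_\eta(Y)}{\sqrt{2\tau(s)}}.\tag{S4}$$

Linearizing in $v$ shows that the inverse Malliavin covariance of $Y_t$ is

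$$\lesssim\int_{t-1}^t\frac{1+|\nabla N_\eta(Y_s)|^2}{\tau(s)}\,ds,\tag{S5}$$

which has all moments. At $t=1$ the bound is uniform as $\tau\to0$. By Girsanov's theorem and data processing, the mean of Eq. (S5) also bounds the Fisher information $\nu_t(|\nabla\ln\nu_t|^2)$. This mean is $O(1)$ for $1\le\tau\le\eta^{-2}$.

We now use Malliavin integration by parts [11, Prop. 2.1.4]. Under the bounds above, for every Malliavin-smooth $F$ and multi-index $\alpha$, one has $\mathbb E[\partial^\alpha f(Y_t)F]=\mathbb E[f(Y_t)F_\alpha]$, with $F_\alpha$ bounded in every $L^p$.

Parameter derivatives of $\mathbb Ef(Y_t)$ are sums of such terms, and time derivatives replace $f$ by $Lf$. So each $\partial\nu_t/\nu_t$ is a conditional expectation of such a weight, and Jensen's inequality gives the $L^p$ bounds. Sobolev embedding gives boundedness of the density and its derivatives.

It remains to bound $\ln\pi$. In case (a), apply the elliptic Harnack inequality and the interior gradient estimate [12] on balls of radius $U(y)^{-1/2}$. After rescaling, the coefficients are uniformly bounded, so $|\nabla\pi|\lesssim U^{1/2}\pi$. More precisely, the same argument gives $|\nabla\ln\pi|\lesssim\langle y\rangle\langle\eta y\rangle^q$ for a fixed $q$.

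In case (b), use the Feynman–Kac formula

$$\pi(y)=\mathbb EF,\qquad F=\pi(Z_1)\,e^{-\int_0^1\nabla\cdot b_\eta(Z_s)\,ds}\le C,$$

where $dZ=-b_\eta(Z)\,ds+\sqrt2\sigma\,dW$ and $Z_0=y$. Steer a shift of the starting point to zero at time 1, as in Eq. (S4). This gives $\nabla\pi=\mathbb E[FJ]$, where $J$ is a bounded variable plus a stochastic integral with bounded integrand.

Since $J$ is sub-Gaussian, the entropy inequality gives the Hamilton-type estimate [13]

$$|\nabla\ln\pi|^2\lesssim1+\ln(C/\pi).$$

So the square root of the right-hand side is Lipschitz, and $|\nabla\ln\pi|\lesssim\langle y\rangle$.

In both cases $\pi\gtrsim1$ somewhere in a fixed ball, and integration gives $|\ln\pi|\lesssim U$. Positivity of $\nu_t$ follows from the maximum principle in case (a) and from the Feynman–Kac formula in case (b). This proves Lemma 2. ∎

Lemma 3 rests on a Harnack inequality of Wang's type, which we obtain by coupling [14]. Drive solutions from $y$ and $y'$ with the same noise until time $t-1$. Their distance is then $\Delta\lesssim e^{-\kappa t}|y-y'|$.

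During the last unit of time they can be made to meet by a noise shift bounded by $C\Delta$. In case (a), push along their difference at constant speed and use (A1). In case (b), steer as in Eq. (S4) and use that $\nabla N$ is bounded. Girsanov's theorem and Hölder's inequality give, for $f\ge0$,

$$[P_tf(y)]^{3/2}\le P_t(f^{3/2})(y')\,\exp\big(Ce^{-2\kappa t}|y-y'|^2\big).$$

Integrate over $y'$ with respect to $\pi$ on a fixed ball of mass at least $1/2$. For large $t_a$ this gives $\|P_{t_a}f\|\lesssim\|f\|_{L^{3/2}(\pi)}$, and the first claim follows by duality. The second follows from $\pi(V^2)\lesssim1$. ∎

### S3. The slow mode

Let $P_t^0$ be the semigroup at $\eta=0$. We first show that $\|P_1-P_1^0\|\to0$. Starting points outside a large ball contribute little, by Eq. (S2). On the ball, Girsanov's theorem and Pinsker's inequality give convergence of the kernels in total variation. The bound on $P_1V^2$ upgrades this to the weighted norm.

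The kernel of $P_t^0$ is Gaussian, with mean $e^{-At}y$ and covariance $\Sigma-S_t$. Expand it about mean zero and covariance $\Sigma$, through order $k$ in $e^{-At}$. For large $t$, the remainder has operator norm $\lesssim e^{-(k+1)r't}$. For $k=2$ the first-order term vanishes by parity. Discarding the modes of $A$ outside $\Pi$ gives

$$P_t^0f=\pi^0(f)+\big(l(f),e^{-\mathcal At}\psi^0\big)+O(e^{-(kr+3\beta)t}\|f\|).$$

Here $\pi^0$ and $\psi^0$ denote $\pi$ and $\psi$ at $\eta=0$. The functional is $l(f)=\pi^0(\nabla f)$ for $k=1$ and $l(f)=\frac12\pi^0(\nabla^2f)$ for $k=2$, with derivatives moved onto the Gaussian.

Separated parts of a spectrum and their Riesz projections are stable under norm-small perturbations [15, Sec. IV.3]. So $P_1$ has a simple eigenvalue 1, a slow group of total multiplicity $\dim\mathcal E$ with convergent projection $\mathcal P$, and a remainder that decays uniformly as $e^{-(kr+2\beta)t}$.

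The components of $\varphi=\mathcal P\psi$ converge to those of $\psi^0$, so they form a uniformly well-conditioned basis of the slow space. They are continuous, because the Harnack inequality makes $P_1$ strong Feller. Hence $P_t\varphi=e^{-\mathcal A_\eta t}\varphi$ for some matrix $\mathcal A_\eta$.

By Eq. (4), $P_t\psi=e^{-\mathcal At}\psi+O(\eta^2)$ in norm, uniformly for $t\le1$. Applying $\mathcal P$ gives $\mathcal A_\eta=\mathcal A+O(\eta^2)$. Applying $1-\mathcal P$ gives $(P_1-e^{-\mathcal A})(\psi-\varphi)=O(\eta^2)$. On constants, $1-e^{-\mathcal A}$ is invertible. On the remainder, the operator is inverted by a Neumann series, since $\|e^{j\mathcal A}\|\lesssim e^{(kr+\beta)j}$. Thus $\|\psi-\varphi\|\lesssim\eta^2$.

To replace $V$ by a polynomial weight, let $j=(k+2)/2$. Let $\zeta$ be the hitting time of a large fixed ball. Outside this ball, Eq. (S3) holds, and so does $LV\le-(kr+2\beta)V$.

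Since $e^{\mathcal A_\eta s}\varphi(Y_s)$ is a martingale, Itô's formula for $\psi$ gives

$$|\psi-\varphi|(y)\lesssim\eta^2\,\mathbb E_y\Big[e^{(kr+\beta)(t\wedge\zeta)}V(Y_{t\wedge\zeta})+\int_0^{t\wedge\zeta}e^{(kr+\beta)s}U^j(Y_s)\,ds\Big]$$

for $y$ outside the ball. In the first term, the contribution of $\zeta>t$ vanishes as $t\to\infty$, by the inequality for $V$. The remaining contributions are $\lesssim U^j(y)$, by Eq. (S3) and $2jr'>kr+2\beta$. This proves Lemma 4. ∎

### S4. Counterexamples

Let $F=112f(x_2)-275f(x_3)$. Its gradient is bounded, so (A1) holds with $G={\rm diag}(\epsilon,1,1)$ for small $\epsilon$. Since $f=x^4+O(x^6)$, we have $m=0$.

The coordinates $x_2$ and $x_3$ are centered Gaussians with variances $T_w(1+\delta e^{-2\lambda t})/\lambda$, where $\lambda=2$ and $3$. Let $B(t)$ and $X(t)$ be the deviations of $\mathbb EF$ and $\mathbb Ex_1$ from their final values. Then $\dot X=-X+B$, and stationarity before the quench gives $X(0)=B(0)$. Hence

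$$c(\delta)\equiv\lim_{t\to\infty}e^tX(t)=B(0)+\int_0^\infty e^sB(s)\,ds.$$

A term $f$ in a coordinate with rate $\lambda$ contributes

$$\frac{12T_w^2}{\lambda}\left[\frac{\delta}{2\lambda-1}+\frac{\delta^2}{4\lambda-1}\right]+O(T_w^3).$$

Adding the two terms,

$$c(\delta)=T_w^2\Big[112\big(2\delta+\tfrac67\delta^2\big)-275\big(\tfrac45\delta+\tfrac4{11}\delta^2\big)\Big]+O(T_w^3)=4T_w^2\,\delta(1-\delta)+O(T_w^3).$$

For $\delta_h=1$, the TED partner $\delta_c$ tends to the negative root of $\Phi(\delta)=\Phi(1)$. Thus $|c(\delta_c)|\asymp T_w^2$, whereas $c(\delta_h)=O(T_w^3)$.

Apply Lemma 4 with $k=1$ and $\dim\mathcal E=1$. It shows that $\nu_t-\pi$ is a multiple of one fixed measure times $e^{-\mathcal A_\eta t}$, up to $O(e^{-(1+2\beta)t})$. Testing with $y_1$ and using $c(\delta_c)\ne0$ shows that $\mathcal A_\eta=1$ and that the multiple is proportional to $c(\delta)$. Lemma 3 and the expansion preceding Eq. (12) then give

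$$\lim_{t\to\infty}\frac{\mathcal D^h_t}{\mathcal D^c_t}=\frac{c(\delta_h)^2}{c(\delta_c)^2}=O(T_w^2).$$

Finally, add $\epsilon'(1-\cos x_2)$ to $F$, with $0<\epsilon'\le1$. Equation (3) gives $m=(\epsilon'/3,0,0)\neq0$, so the new drift is nondegenerate. All estimates used here are uniform in $\epsilon'$, and $c(\delta)$ changes by $O(\epsilon'T_w)$. Fixing a small $T_w$ and setting $\epsilon'=T_w^2$ gives a nondegenerate drift for which cooling overtakes heating at that temperature. This proves Theorem 2. ∎

The mechanism is the near-cancellation of a slow-mode overlap, as in the strong Mpemba effect [3]. Comparing such overlaps to decide the late-time asymmetry goes back to Refs. [6,10].
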